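\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\eqdef}{:=}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand\frechet{Fr\'echet\xspace}
\newcommand\etal{\emph{et~al.}}

\begin{document}

\title{Walking the Dog with Few Measurements---Improved Bounds for
Approximating the \frechet Distance and Dynamic Time Warping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sequences of $n$ points in a metric space can be compared by
traversing them together. Minimizing the largest distance along the way
gives the discrete \frechet distance, and minimizing the sum gives
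dynamic time warping. The textbook algorithms look at all $n^2$
distances between the sequences. For the \frechet distance, van der
Horst and Ophelders recently obtained a $(3+\eps)$-approximation from
$\Ot(n^{5/3})$ distances. Their method relies on the triangle inequality
for curves, which fails for dynamic time warping. There, no constant
factor was known to be possible with a strongly subquadratic number of
distances.

We give a randomized algorithm that evaluates $\Ot(n^{3/2})$ distances
and finds a $3$-approximation of the discrete \frechet distance in any
metric space. Every smaller factor needs $\Omega(n^2)$ evaluations.
Furthermore, $\Ot(n^{3/2}/\eps^{3/2})$ evaluations suffice for a
$(3+\eps)$-approximation of dynamic time warping. In fact, one set of
evaluations serves simultaneously for every symmetric norm of the
distances along the traversal. These are bounds on the decision tree
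complexity: the remaining work of our algorithms is near-quadratic.
\end{abstract}

\section{Introduction}

Trajectories, speech signals and videos are all sequences whose elements
can be compared by some distance. Two recordings of the same process
rarely run at the same pace, so it makes little sense to compare the
$i$\textsuperscript{th} element of one with the
$i$\textsuperscript{th} element of the other. Instead, one traverses
both sequences from start to end, at independent speeds, and asks for
the traversal that keeps the two current elements closest. If we judge a
traversal by its worst moment, we obtain the \emph{\frechet
distance}~\cite{AltGo95,EiterMa94}. If we add up the distances, we
obtain \emph{dynamic time warping} (DTW).

Both measures are easy to compute in roughly quadratic time. Only
logarithmic improvements are
known~\cite{AgarwalBKS14,BuchinBMM17,ChanHa26,GoldSh18}, and a strongly
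subquadratic exact algorithm would give an exponentially faster
algorithm for CNF satisfiability~\cite{AbboudBV15,Bringmann14,BringmannKu15}.
For the \frechet distance, this remains true for every approximation
factor below $3$~\cite{BuchinOS19}.

Buchin~\etal~\cite{BuchinBMM17} drew attention to a second notion of
cost. They showed that the \frechet problem in the plane has algebraic
decision trees of strongly subquadratic depth. Thus, an algorithm needs
to ask far fewer questions about the curves than its running time
suggests. They also asked what can be achieved by approximation. In a
general metric space the two topics meet. Here the only available
question is the distance between two points, and we call it an
\emph{evaluation}.\footnote{The model is described in
Appendix~\ref{app:model}.} Evaluations dominate the running time if the
points are complex objects, such as images under a transport distance or
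strings under the edit distance.

For the \frechet distance, Cheng, Huang, and Zhang~\cite{ChengHZ25} gave
the first constant-factor approximation in strongly subquadratic time.
The factor was then lowered to $5+\eps$ by Liu and Wang~\cite{LiuWa26}
and to $3+\eps$ by van der Horst and Ophelders~\cite{HorstOp26}. The
last algorithm works in metric spaces and needs $\Ot(nm^{2/3})$ time and
evaluations, for sequences of lengths $n \geq m$. These algorithms
replace a piece of one curve by a similar piece of the other, and they
control the error by the triangle inequality for the \frechet distance.

Much less is known for DTW. There are fast approximation schemes for
restricted classes of curves~\cite{AgarwalFPY16}, and
Kuszmaul~\cite{Kuszmaul19} gave an $O(n^\gamma)$-approximation in
$\Ot(n^{2-\gamma})$ time for well-separated tree metrics. The
replacement technique does not apply, because DTW is very far from being
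a metric. On the real line, the sequence $(0,1,0)$ has DTW distance $1$
from $(0,0)$ and DTW distance $0$ from $(0,1,\dots,1,0)$. The distance
between the latter two is the number of ones, which can be arbitrarily
large. To our knowledge, even the following question has been open.

\begin{question}\label{q:main}
Can DTW in an arbitrary metric space be approximated within a constant
factor from $O(n^{2-\gamma})$ evaluations, for some fixed $\gamma > 0$?
\end{question}

\paragraph{Our contribution}
We answer Question~\ref{q:main} in the affirmative, with factor $3+\eps$
and exponent $3/2$. More precisely, we use
$O(\eps^{-3/2} n\sqrt{m}\log^{7/2} n)$ expected evaluations to build a
matrix of upper bounds for all $nm$ distances. Single entries of this
matrix can be arbitrarily inaccurate. Nevertheless, the best traversal
for the upper bounds is a $(3+\eps)$-approximation for the true
distances, whichever symmetric norm we use to aggregate them. This
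covers DTW, its variant with squared distances under a final square
root, and the sum of the $k$ largest distances. We make no assumption on
the dimension or on the spread of the points.

For the discrete \frechet distance, we obtain the factor $3$ exactly,
with $O(n\sqrt{m}\log^{7/2} n)$ expected evaluations. This lowers the
exponent of van der Horst and Ophelders from $5/3$ to $3/2$ in the
evaluation model. The factor is best possible.
Table~\ref{tab:results} summarizes the results.

We stress that we do not improve the running time. Apart from the
evaluations, our algorithms spend $O(nm\log n)$ expected time. Whether
DTW has a constant-factor approximation in strongly subquadratic
\emph{time} remains open. Our results show that a negative answer cannot
come from the amount of information that has to be read.

\begin{table}
\centering
\begin{tabular}{l|l|l|l|l}
Problem & Factor & Old & New & Comment \\
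\hline\hline
discrete \frechet & $3+\eps$ & $\Ot(nm^{2/3})$ & $\Ot(n\sqrt{m})$ &
new bound has factor $3$\\
\hline
DTW & $3+\eps$ & $O(nm)$ & $\Ot(n\sqrt{m})$ &
first for any constant factor\\
\hline
symmetric norms & $3+\eps$ & $O(nm)$ & $\Ot(n\sqrt{m})$ &
all norms at once\\
\end{tabular}
\caption{Number of evaluations for sequences of lengths $n \geq m$ in an
arbitrary metric space, for fixed $\eps > 0$. The old bound in the first
row is due to van der Horst and Ophelders~\cite{HorstOp26}. It is
deterministic and also bounds the running time. The new bounds are
randomized.}
\label{tab:results}
\end{table}

\paragraph{Recent developments}
Huang, Wang, and Zhang~\cite{HuangWZ26} showed that the \frechet
distance can be approximated in near-linear time if a larger constant
factor is allowed. For the edit distance, there is now a
$(3+\eps)$-approximation for metric weights in $\Ot(n^{1.6})$
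time~\cite{DasKK26}, and there are subquadratic approximation schemes
for unit weights~\cite{MaoRu26,OpenAI26}. These results use that an
alignment can be shifted at a cost controlled by the deleted and
inserted symbols. This is not true for DTW, where a shift may pair a
long stretch of one sequence with a distant point of the other. For
recent work on the fine-grained complexity of DTW, see
Wang~\cite{Wang26} and Boneh~\etal~\cite{BonehGK26}.

Two of our tools are borrowed. The random landmarks of
Section~\ref{sec:landmarks} are those of Thorup and
Zwick~\cite{ThorupZw05}. The plan to treat points with many matches by
the triangle inequality, and to locate the remaining matches by
sampling, goes back to Chakraborty~\etal~\cite{ChakrabortyDGKS20}. It
was refined to several scales by Goldenberg~\etal~\cite{GoldenbergRS20}
and carried over to curves by Cheng~\etal~\cite{ChengHZ25}. The new
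ingredient is the search of Section~\ref{sec:search}. It uses the
triangle inequality only for single points, it is indifferent to the
speed of the traversal, and it pays for every distance that it misses
with a large distance on the same traversal.

\section{Preliminaries and Basic Definitions}
\label{sec:prelim}

Let $P = \langle p_1, \dots, p_n\rangle$ and
$Q = \langle q_1, \dots, q_m \rangle$ be sequences in a metric space
$(X,d)$, with $m \leq n$. We assume that $n$ exceeds a suitable absolute
constant. A \emph{cell} is a pair $(i,j) \in [n]\times[m]$. It lies in
\emph{row} $i$ and \emph{column} $j$, and its \emph{value} is
$D(i,j) \eqdef d(p_i,q_j)$. A \emph{coupling} is a sequence $\pi$ of
cells from $(1,1)$ to $(n,m)$ in which each step adds $(1,0)$, $(0,1)$
or $(1,1)$. It has fewer than $2n$ cells. For an $n \times m$ matrix
$A$, let $A(\pi) \in \R^{2n}$ be the vector of the entries of $A$ along
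$\pi$, padded with zeros. The \emph{discrete \frechet distance} and the
\emph{DTW distance} are
\[
  d_F \eqdef \min_\pi \|D(\pi)\|_\infty
  \qquad\text{and}\qquad
  d_{\mathrm{DTW}} \eqdef \min_\pi \|D(\pi)\|_1 .
\]
Given $A$ and $p \in [1,\infty]$, a coupling that minimizes
$\|A(\pi)\|_p$ can be found in $O(nm)$ time by dynamic programming.

A norm on $\R^{2n}$ is \emph{symmetric} if it is invariant under
permutations and sign changes of the coordinates. We scale it so that
the unit vectors have norm $1$. Then
$\|x\|_\infty \leq \|x\| \leq \|x\|_1$ for all $x$. We need Ky Fan's
dominance theorem~\cite[Theorem~IV.2.2]{Bhatia97}: let $x$ and $y$ be
nonnegative vectors such that, for every $k$, the sum of the $k$ largest
entries of $x$ is at most the corresponding sum for $y$. Then
$\|x\| \leq \|y\|$ for every symmetric norm.

\paragraph{Basic approach and intuition}
We first choose about $\sqrt{m}$ random \emph{landmarks} on each
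sequence and evaluate their distances to all points
(Section~\ref{sec:landmarks}). A detour through a landmark estimates
$D(i,j)$ within a factor of $3$, unless $p_i$ and $q_j$ are closer to
each other than to the landmarks of the other sequence. There are only
$\Ot(n\sqrt{m})$ such \emph{hidden} cells. However, we do not know where
they are, and we cannot afford to find them all.

Fortunately, an isolated hidden cell is of little use. A coupling must
cross every row. If $p_i$ is far from all landmarks of $Q$, then
crossing row $i$ is expensive, except at a few cells. Hence, a hidden
cell on a cheap coupling is accompanied, at every scale, by many other
cheap cells in such rows or columns. We can detect these by sampling. We
do so in a quadtree of boxes, descending only into boxes where a sample
succeeds (Section~\ref{sec:search}). The samples are concentrated near
the sides through which a coupling leaves a box, so they also notice a
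coupling that just cuts a corner. Running this search for a few
thresholds gives the results for the \frechet distance
(Section~\ref{sec:frechet}) and for DTW (Section~\ref{sec:dtw}).

\section{Building a Landmark Table}
\label{sec:landmarks}

Let $s \in [1,m]$ be a parameter.\footnote{Eventually, $s$ will be
$\sqrt{m}$, up to logarithmic factors and the dependence on $\eps$.} We
put each $i \in [n]$ into a set $L_P$ with probability $s/n$ and each
$j \in [m]$ into a set $L_Q$ with probability $s/m$, all independently.
We add the index $1$ to both sets. The points $p_i$, $i \in L_P$, and
$q_j$, $j \in L_Q$, are the \emph{landmarks}. We evaluate the distance
from every landmark to every point of both sequences. This takes $O(ns)$
evaluations in expectation.

The \emph{radius} of row $i$ and of column $j$ is
\[
  r_i \eqdef \min_{j' \in L_Q} D(i,j')
  \qquad\text{and}\qquad
  c_j \eqdef \min_{i' \in L_P} D(i',j),
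\]
respectively. Let $\hat q_i$ and $\hat p_j$ be landmarks that attain
these minima. Without any further evaluation, we can compute
\[
  E(i,j) \eqdef \min\{\, r_i + d(\hat q_i, q_j),\;
  c_j + d(\hat p_j, p_i) \,\}.
\]
A cell $(i,j)$ is \emph{row-close} if $D(i,j) < r_i$, and it is
\emph{column-close} if $D(i,j) < c_j$. It is \emph{hidden} if it is
both. Let $K_P$ be the largest number of row-close cells in a row, let
$K_Q$ be the largest number of column-close cells in a column, and set
$\Gamma \eqdef nK_P + mK_Q$.

\begin{lemma}\label{lem:landmarks}
For every cell, $D(i,j) \leq E(i,j) \leq D(i,j) + 2\min\{r_i,c_j\}$.
Furthermore, $\Ex[\Gamma] = O((nm/s)\log n)$.
\end{lemma}

\begin{proof}
By the triangle inequality,
$D(i,j) \leq r_i + d(\hat q_i,q_j) \leq r_i + (r_i + D(i,j))$. The
second term in $E(i,j)$ is handled in the same way.

Fix a row and sort its cells by value, breaking ties by index. If the
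row has at least $x$ row-close cells, then none of the first $x$ cells
lies in a column of $L_Q$. This has probability at most $e^{-xs/m}$.
Thus, $\Pr[K_P \geq x] \leq \min\{1, ne^{-xs/m}\}$, and summing over $x$
gives $\Ex[K_P] = O((m/s)\log n)$. Similarly,
$\Ex[K_Q] = O((n/s)\log n)$.
\end{proof}

From now on, we maintain a matrix $U$. We set $U(i,j) = D(i,j)$ if this
distance has been evaluated, and $U(i,j) = E(i,j)$ otherwise. The
entries of $U$ never increase, and at all times
\begin{equation}\label{eq:U}
  D(i,j) \;\leq\; U(i,j) \;\leq\; D(i,j) + 2\min\{r_i,c_j\}.
\end{equation}

\section{Searching for Hidden Cells}
\label{sec:search}

The procedure $\textsc{Search}(\tau,\eta)$ receives a threshold
$\tau > 0$ and a tolerance $\eta \in (0,1/2]$. A row or a column is
called \emph{remote} if its radius is at least $\tau$. The aim is to
evaluate most of the hidden cells in remote rows and remote columns that
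are of use to some coupling.

\subsection{Boxes and windows}

Let $N$ be the smallest power of two with $N \geq n$, and let
$h \eqdef \log_2 N + 1$. For $\beta \in \{1,2,4,\dots,N\}$, we subdivide
$[N]^2$ into aligned $\beta \times \beta$ squares. The nonempty
intersections of these squares with $[n]\times[m]$ are the \emph{boxes
of size $\beta$}. The boxes form a tree. Its root contains all cells,
and every box of size $\beta \geq 2$ has at most four children, of size
$\beta/2$.

Let $B$ be a box of size $\beta$, and let $a \in \{1,2,4,\dots,\beta\}$.
The \emph{row window} of $B$ with \emph{width} $a$ consists of the cells
of $B$ in the last $a$ remote rows of $B$. If $B$ has fewer than $a$
remote rows, we take all of them. The \emph{column window} of width $a$
is defined in the same way, with the last $a$ remote columns. A
\emph{hit} of a row window is a row-close cell in it, and a \emph{hit}
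of a column window is a column-close cell in it. One evaluation tells us
whether a given cell is a hit.

Set $\lambda \eqdef (20/\eta)\ln n$. The \emph{sample} of a window of
width $a$ contains each of its cells with probability
$\min\{1,\lambda/a\}$. All these choices are independent. A box is
\emph{marked} if the sample of one of its windows contains a hit of that
window. To \emph{probe} a box means to evaluate all cells in the samples
of its windows, which reveals whether the box is marked.

Now, $\textsc{Search}(\tau,\eta)$ is simple: we probe the root, and
whenever a probed box is marked, we probe its children. For the
analysis, we imagine that the samples of all boxes are drawn in advance,
so that marking is also defined for boxes that are never probed.

\subsection{The number of evaluations}

\begin{lemma}\label{lem:cost}
Fix the landmarks. For every $\tau$, the expected number of evaluations
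in $\textsc{Search}(\tau,\eta)$ is
$O(h^3\lambda^2\Gamma + h^2\lambda n)$.
\end{lemma}

\begin{proof}
A box of size $\beta$ has at most $2h$ windows, and a window of width
$a$ has at most $a\beta$ cells. Hence, the samples of the box have
expected total size at most $2h\lambda\beta$.

Next, we count the marked boxes of size $\beta \leq m$. Consider a
\emph{strip}, that is, the set of all boxes of size $\beta$ that share
the same rows. For a fixed width $a$, the row windows of these boxes are
disjoint, and they all lie in the same set of at most $a$ rows.
Together, they have at most $aK_P$ hits, so the expected number of hits
in their samples is at most $\lambda K_P$. There are at most $h$ widths
and at most $2n/\beta$ strips. The same argument applies to the column
windows, with $K_Q$ and at most $2m/\beta$ strips. Every marked box
accounts for a sampled hit. Thus, the expected number of marked boxes of
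size $\beta$ is at most
\[
  h\lambda\Bigl(\frac{2n}{\beta}K_P + \frac{2m}{\beta}K_Q\Bigr)
  = \frac{2h\lambda\Gamma}{\beta}.
\]
The samples of a box are independent of the event that its parent is
marked. Therefore, probing the children of these boxes takes at most
$(2h\lambda\Gamma/\beta)\cdot 4\cdot h\lambda\beta =
8h^2\lambda^2\Gamma$ evaluations in expectation.

It remains to account for the root and for the children of boxes of size
greater than $m$. These have size $\beta > m/2$. There are only
$O(n/\beta)$ boxes of each such size, and probing all of them takes
$O(h\lambda n)$ expected evaluations. The lemma follows by summing over
the $h$ sizes.
\end{proof}

\subsection{The cells that are missed}

We call a search \emph{good} if every window that has width $a$ and at
least $\eta a/2$ hits also has a hit in its sample.

\begin{lemma}\label{lem:good}
Fix the landmarks and $\tau$. The search is good with probability at
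least $1 - n^{-5}$.
\end{lemma}

\begin{proof}
Consider a window of width $a$ with at least $\eta a/2$ hits. If
$a \leq \lambda$, the whole window is sampled. Otherwise, the sample
avoids all hits with probability at most
$(1-\lambda/a)^{\eta a/2} \leq e^{-\lambda\eta/2} = n^{-10}$. There are
$O(n^2\log n)$ windows, so a union bound gives the claim.
\end{proof}

A cell is \emph{missed} by the search if it is hidden, if its row and
its column are both remote, and if it has not been evaluated when the
search ends. The next lemma is the heart of our algorithm. Note that it
holds for all couplings at once.

\begin{lemma}\label{lem:missed}
Suppose that $\textsc{Search}(\tau,\eta)$ is good, and let $\pi$ be any
coupling. Then the number of missed cells on $\pi$ is at most
\[
  \frac{\eta}{1-\eta}\cdot
  \bigl|\{\, z \in \pi \mid D(z) \geq \tau \,\}\bigr| .
\]
\end{lemma}

\begin{proof}
Call a box \emph{terminal} if it is probed and not marked. No descendant
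of a terminal box is probed, so the terminal boxes are pairwise
disjoint. Let $z$ be a missed cell. The box $\{z\}$ of size $1$ is not
probed: its row window of width $1$ consists of $z$ and is sampled
completely. Since the root is probed, some ancestor of $\{z\}$ is
terminal. It therefore suffices to prove the bound for the cells of
$\pi$ inside one terminal box $B$, and we may assume that $B$ contains a
missed cell of $\pi$.

Since $\pi$ is monotone, its cells in $B$ form a contiguous subsequence
$\pi_B$. Either the last cell of $\pi_B$ is $(n,m)$, or the next step of
$\pi$ leaves $B$. In both cases, this cell lies in the last row or in
the last column of $B$.

\textbf{Case 1:} Suppose that $\pi_B$ ends in the last row of $B$. A
coupling skips no row, so the rows visited by $\pi_B$ form a suffix of
the rows of $B$. Let $k$ be the number of remote rows in this suffix.
These are the last $k$ remote rows of $B$. We have $k \geq 1$, because
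$\pi_B$ contains a missed cell. Let $a$ be the smallest power of two
with $a \geq k$. Then $a < 2k$, and $a$ is at most the size of $B$. The
row window of width $a$ contains all cells of $B$ in our $k$ rows. The
search is good and $B$ is not marked, so this window has fewer than
$\eta a/2 < \eta k$ hits.

This has two consequences. First, every missed cell of $\pi_B$ is a hit
of the window, so there are fewer than $\eta k$ such cells. Second, more
than $(1-\eta)k$ of the $k$ rows contain no row-close cell of $B$. In
each such row $i$, the sequence $\pi_B$ has a cell $(i,j)$, and
$D(i,j) \geq r_i \geq \tau$. The bound for $B$ follows.

\textbf{Case 2:} Otherwise, $\pi_B$ ends in the last column of $B$.
Missed cells are also column-close and lie in remote columns. Thus, the
argument of Case~1 applies to the columns and the column windows.
\end{proof}

Together with (\ref{eq:U}), Lemma~\ref{lem:missed} shows that no
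coupling sees many more large entries in $U$ than in $D$.

\begin{lemma}\label{lem:count}
Let $\delta \in (0,1]$. At any time after a good run of
$\textsc{Search}(\tau,\delta/(1+\delta))$, every coupling $\pi$
satisfies
\[
  \bigl|\{\, z \in \pi \mid U(z) \geq 3\tau \,\}\bigr|
  \;\leq\;
  (1+\delta)\,\bigl|\{\, z \in \pi \mid D(z) \geq \tau \,\}\bigr| .
\]
\end{lemma}

\begin{proof}
Consider a cell $(i,j)$ with $D(i,j) < \tau$ and $U(i,j) \geq 3\tau$. It
has not been evaluated. By (\ref{eq:U}), we have
$\min\{r_i,c_j\} > \tau > D(i,j)$, so the cell is hidden, and its row
and column are remote. Hence, it was missed by the search. For
$\eta = \delta/(1+\delta)$, we have $\eta/(1-\eta) = \delta$, and the
claim follows from Lemma~\ref{lem:missed}.
\end{proof}

\section{Approximating the \frechet Distance}
\label{sec:frechet}

The set of remote rows and columns changes only when $\tau$ passes a
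radius. We can therefore use the radii as critical values. Let
$t_1 < \dots < t_k$ be the distinct positive numbers among
$r_1,\dots,r_n,c_1,\dots,c_m$, and set $t_0 \eqdef 0$ and
$t_{k+1} \eqdef \infty$. To \emph{test} an index
$a \in \{1,\dots,k+1\}$, we run $\textsc{Search}(t_a,1/2)$, unless
$a = k+1$. Then we compute
\[
  F_a \eqdef \min_\pi \|U(\pi)\|_\infty
\]
for the current matrix $U$, together with a coupling that attains the
minimum. By (\ref{eq:U}), we always have $F_a \geq d_F$.

\begin{lemma}\label{lem:test}
If $d_F < t_a$, and if the search in the test of $a$ (if any) is good,
then $F_a \leq d_F + 2t_{a-1}$.
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal coupling for the \frechet distance, and let
$(i,j)$ be a cell of $\pi$. If the cell has been evaluated, then
$U(i,j) \leq d_F$. Otherwise, we claim that $\min\{r_i,c_j\} < t_a$.
This is clear for $a = k+1$. For $a \leq k$, suppose that
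$\min\{r_i,c_j\} \geq t_a$. Since $D(i,j) \leq d_F < t_a$, the cell
would be hidden, and hence missed. This contradicts
Lemma~\ref{lem:missed}, because no cell of $\pi$ has a value of $t_a$ or
more.

A radius that is less than $t_a$ is at most $t_{a-1}$. Thus,
$U(i,j) \leq d_F + 2t_{a-1}$, by (\ref{eq:U}).
\end{proof}

\begin{lemma}\label{lem:binary}
With $O(\log n)$ searches, we can find a number $F$ and a coupling $\pi$
with $\|U(\pi)\|_\infty \leq F$. If all these searches are good, then
$d_F \leq F \leq 3d_F$.
\end{lemma}

\begin{proof}
We say that the test of $a$ \emph{succeeds} if $F_a < 3t_a$. The test of
$k+1$ always succeeds, and we regard the index $0$ as a failure. By
binary search, we find an index $a$ such that $a-1$ has failed and $a$
has succeeded. This does not require the outcomes to be monotone. We
return $F \eqdef F_a$ and the corresponding coupling.

First, we have $d_F \geq t_{a-1}$. This is trivial for $a = 1$. For
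$a \geq 2$, if $d_F < t_{a-1}$, then Lemma~\ref{lem:test} would give
$F_{a-1} \leq d_F + 2t_{a-2} < 3t_{a-1}$, and $a-1$ would have
succeeded. Now, if $d_F \geq t_a$, then $F_a < 3t_a \leq 3d_F$. If
$d_F < t_a$, then $F_a \leq d_F + 2t_{a-1} \leq 3d_F$, again by
Lemma~\ref{lem:test}.
\end{proof}

\begin{theorem}\label{thm:frechet}
Let $P$ and $Q$ be sequences of $n$ and $m \leq n$ points in a metric
space. There is a randomized algorithm that makes
$O(n\sqrt{m}\log^{7/2} n)$ evaluations in expectation and returns a
number $F$ and a coupling $\pi$ such that, with probability at least
$1-1/n$,
\[
  d_F \leq \|D(\pi)\|_\infty \leq F \leq 3d_F .
\]
\end{theorem}

\begin{proof}
Set $s = \sqrt{m}\log^{7/2} n$. If $s \geq m$, we evaluate all
$nm \leq ns$ cells and solve the problem exactly. Otherwise, we build
the landmark table and apply Lemma~\ref{lem:binary}. Each search uses
fresh samples, so Lemmas~\ref{lem:cost} and~\ref{lem:good} hold for it
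conditioned on everything that happened before. In particular, all
searches are good with probability at least $1-1/n$. By
Lemmas~\ref{lem:landmarks} and~\ref{lem:cost}, and since $s \leq m$, a
search with tolerance $\eta$ makes
\begin{equation}\label{eq:searchcost}
  O\bigl(\eta^{-2}(nm/s)\log^6 n\bigr)
\end{equation}
evaluations in expectation. Thus, the total is
$O(ns + (nm/s)\log^7 n) = O(ns)$.
\end{proof}

\paragraph{Remark}
The factor $3$ cannot be improved with $o(nm)$ evaluations. This follows
from the gadgets in the conditional lower
bounds~\cite{Bringmann14,BuchinOS19}, and we include the short argument
for completeness. Let
\[
  P = \langle v, x_1, w,\; v, x_2, w,\; \dots,\; v, x_a, w\rangle
  \qquad\text{and}\qquad
  Q = \langle u, v', y_1, \dots, y_b, w', u\rangle .
\]
We define a bipartite graph between the points of $P$ and those of $Q$.
The point $u$ is adjacent to all points of $P$, the point $v$ is also
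adjacent to $v'$ and all $y_j$, and the point $w$ is also adjacent to
$w'$ and all $y_j$. In addition, there may be a single edge $x_iy_j$.
Adjacent points have distance $1$, distinct points on the same side have
distance $2$, and all other pairs have distance $3$. This is a metric.

If $x_iy_j$ is present, then $d_F = 1$: advance $P$ to the copy of $v$
before $x_i$, then $Q$ to $y_j$, then $P$ to the next $w$, then $Q$ to
its end, and finally $P$ to its end. If there is no extra edge, then
$d_F = 3$. Indeed, a cheaper coupling must pair $v'$ with a copy of $v$
and $w'$ with a later copy of $w$, and it has no partner for an $x_i$ in
between. Suppose an algorithm makes $T$ expected evaluations on the
instance without an extra edge. Then it evaluates some pair $x_iy_j$
with probability at most $T/ab$, and unless it does so, it cannot notice
that edge. If it estimates $d_F$ within a factor less than $3$ with
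probability at least $2/3$, it follows that $T \geq ab/3$.

\section{Dynamic Time Warping and Symmetric Norms}
\label{sec:dtw}

For a sum of distances, no single threshold is decisive. However, once
we know the \frechet distance approximately, only a polynomial range of
thresholds matters, and we can afford to search on a fine geometric
scale within that range.

\begin{theorem}\label{thm:norms}
Let $P$ and $Q$ be sequences of $n$ and $m \leq n$ points in a metric
space, and let $\eps \in (0,1]$. There is a randomized algorithm that
makes $O(\eps^{-3/2}n\sqrt{m}\log^{7/2} n)$ evaluations in expectation
and computes a matrix $U \geq D$ with the following property. With
probability at least $1-1/n$, every symmetric norm $\|\cdot\|$ satisfies
\[
  \min_\pi \|U(\pi)\| \;\leq\; (3+\eps)\min_\pi \|D(\pi)\| .
\]
\end{theorem}

\begin{proof}
Set $s = \eps^{-3/2}\sqrt{m}\log^{7/2} n$ and $\delta = \eps/12$. If
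$s \geq m$, we evaluate all cells. Thus, we may assume that $s < m$, and
in particular that $\eps > 1/n$. We build the landmark table and compute
$F$ as in Lemma~\ref{lem:binary}. If $F = 0$, there is a coupling $\pi$
with $U(\pi) = 0$, and we are done. Otherwise, let
\[
  \tau_\ell \eqdef (1+\delta)^\ell\,\frac{\delta F}{6n},
  \qquad \ell = 0,\dots,L,
\]
where $L$ is the first index with $\tau_L > 2nF$. We have
$L = O(\eps^{-1}\log n)$. For each $\ell$, we run
$\textsc{Search}(\tau_\ell,\delta/(1+\delta))$, and we return the final
matrix $U$. By (\ref{eq:searchcost}), the expected number of evaluations
is $O(ns + \eps^{-3}(nm/s)\log^7 n) = O(ns)$. By Lemma~\ref{lem:good},
all searches are good with probability at least $1-1/n$. We assume that
this is the case, so $d_F \leq F \leq 3d_F$.

Fix a symmetric norm, and let $\pi$ minimize $\|D(\pi)\|$. Comparing
$\pi$ with an optimal coupling for the \frechet distance, we see that
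\begin{equation}\label{eq:range}
  d_F \leq \|D(\pi)\|_\infty \leq \|D(\pi)\| \leq 2n\,d_F < \tau_L .
\end{equation}
Let $y \eqdef 3(1+\delta)D(\pi)$, and let $v$ be the vector $U(\pi)$
with all entries less than $3\tau_0$ replaced by zero. We claim that for
every $x > 0$,
\begin{equation}\label{eq:tails}
  \bigl|\{\, j \mid v_j \geq x \,\}\bigr|
  \;\leq\; (1+\delta)\,\bigl|\{\, j \mid y_j \geq x \,\}\bigr| .
\end{equation}
For $x \leq 3\tau_0$, the left side does not depend on $x$ and the right
side is smallest at $x = 3\tau_0$. Thus, we may assume that
$x \geq 3\tau_0$. Let $\ell \leq L$ be the largest index with
$3\tau_\ell \leq x$. By Lemma~\ref{lem:count}, the left side of
(\ref{eq:tails}) is at most $1+\delta$ times the number of cells
$z \in \pi$ with $D(z) \geq \tau_\ell$. If $\ell = L$, there is no such
cell, by (\ref{eq:range}). If $\ell < L$, every such cell has
$3(1+\delta)D(z) \geq 3\tau_{\ell+1} > x$. This proves
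(\ref{eq:tails}).

Now sort both $v$ and $y$ in nonincreasing order, and write
$y(\xi) \eqdef y_{\lceil \xi\rceil}$ for real $\xi \in (0,2n]$. If
$v_j > 0$, then (\ref{eq:tails}) with $x = v_j$ shows that at least
$j/(1+\delta)$ entries of $y$ are $v_j$ or larger. Hence,
$v_j \leq y(j/(1+\delta))$ for all $j$. Since $y(\cdot)$ is nonnegative
and nonincreasing, we get for every $k \leq 2n$ that
\[
  \sum_{j=1}^k v_j
  \;\leq\; \int_0^k y\Bigl(\frac{\xi}{1+\delta}\Bigr)\,d\xi
  \;=\; (1+\delta)\int_0^{k/(1+\delta)} y(\xi)\,d\xi
  \;\leq\; (1+\delta)\sum_{j=1}^k y_j .
\]
By Ky Fan's theorem,
$\|v\| \leq (1+\delta)\|y\| = 3(1+\delta)^2\|D(\pi)\|$. The entries that
we replaced by zero have total at most
$2n\cdot 3\tau_0 = \delta F \leq 3\delta d_F \leq 3\delta\|D(\pi)\|$,
again by (\ref{eq:range}). Altogether,
\[
  \|U(\pi)\| \leq \bigl(3(1+\delta)^2 + 3\delta\bigr)\|D(\pi)\|
  \leq (3+12\delta)\|D(\pi)\| = (3+\eps)\|D(\pi)\| . \qedhere
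\]
\end{proof}

Since $U \geq D$, a coupling that is optimal for $U$ is a
$(3+\eps)$-approximation for $D$. For the $\ell_1$-norm, this answers
Question~\ref{q:main}.

\begin{theorem}\label{thm:dtw}
Let $P$ and $Q$ be sequences of $n$ and $m \leq n$ points in a metric
space, and let $\eps \in (0,1]$. With
$O(\eps^{-3/2}n\sqrt{m}\log^{7/2} n)$ expected evaluations and
$O(nm\log n)$ additional expected time, we can find a number $W$ and a
coupling $\pi$ such that, with probability at least $1-1/n$,
\[
  d_{\mathrm{DTW}} \leq \|D(\pi)\|_1 \leq W
  \leq (3+\eps)\,d_{\mathrm{DTW}} .
\]
\end{theorem}

\begin{proof}
Compute $U$ with Theorem~\ref{thm:norms}, find a coupling $\pi$ that
minimizes $\|U(\pi)\|_1$, and set $W = \|U(\pi)\|_1$. Only the running
time remains to be checked. If $s \geq m$, it is $O(nm)$. Otherwise,
each search starts by listing the remote rows and columns with their
ranks, in $O(n)$ time. Then a window can be located in constant time,
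and its sample can be generated by skipping geometrically distributed
numbers of cells. The proof of Lemma~\ref{lem:cost} charges every probed
box for at least one evaluation per window, so it also bounds this work.
Hence, all searches take $O(ns) = O(nm)$ expected time. Finally, there
are $O(\log n)$ dynamic programs, each of which needs $O(nm)$ time.
\end{proof}

\section{Conclusion}

In every metric space, $\Ot(n^{3/2})$ distances determine the discrete
\frechet distance up to the optimal factor $3$, and they determine
dynamic time warping up to a factor of $3+\eps$. The proof needs no
triangle inequality between curves, and so it applies to all symmetric
norms at once.

Several questions remain. The most important one is whether the running
time can be made to match: is there a constant-factor approximation for
DTW in strongly subquadratic time, and can the \frechet distance be
$3$-approximated in $\Ot(n^{3/2})$ time? We also do not know whether
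$3/2$ is the right exponent for the number of evaluations. Finally, the
lower bound for factors below $3$ rests on a single distance, which has
little influence on a sum. Can DTW in arbitrary metric spaces be
approximated within $1+\eps$ from a strongly subquadratic number of
evaluations?

\appendix

\section{Computational Model}
\label{app:model}

The algorithm knows $n$ and $m$. It learns about the input only by
naming two points among $p_1,\dots,p_n,q_1,\dots,q_m$, which may belong
to the same sequence, and receiving their distance. Each such request
counts as one evaluation, and it may depend on earlier answers and on
random choices. The number of evaluations is therefore the depth of a
randomized decision tree whose nodes are distance queries. Running times
refer to a real RAM that can draw uniform and geometric random variables
in constant time, and they exclude the time spent inside the
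evaluations. The notation $\Ot(\cdot)$ hides factors that are
polylogarithmic in $n$.

\begin{thebibliography}{99}

\bibitem{AbboudBV15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
\newblock Tight hardness results for {LCS} and other sequence similarity
measures.
\newblock In {\em Proc. 56th FOCS}, pages 59--78, 2015.

\bibitem{AgarwalBKS14}
P.~K. Agarwal, R.~Ben~Avraham, H.~Kaplan, and M.~Sharir.
\newblock Computing the discrete {F}r\'echet distance in subquadratic
time.
\newblock {\em SIAM J. Comput.}, 43(2):429--449, 2014.

\bibitem{AgarwalFPY16}
P.~K. Agarwal, K.~Fox, J.~Pan, and R.~Ying.
\newblock Approximating dynamic time warping and edit distance for a
pair of point sequences.
\newblock In {\em Proc. 32nd SoCG}, 2016.

\bibitem{AltGo95}
H.~Alt and M.~Godau.
\newblock Computing the {F}r\'echet distance between two polygonal
curves.
\newblock {\em Internat. J. Comput. Geom. Appl.}, 5(1--2):75--91, 1995.

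\bibitem{Bhatia97}
R.~Bhatia.
\newblock {\em Matrix Analysis}.
\newblock Springer-Verlag, 1997.

\bibitem{BonehGK26}
I.~Boneh, S.~Golan, and T.~Kociumaka.
\newblock Dynamic time warping in the low-distance regime.
\newblock arXiv:2609.40249, 2026.

\bibitem{Bringmann14}
K.~Bringmann.
\newblock Why walking the dog takes time: {F}r\'echet distance has no
strongly subquadratic algorithms unless {SETH} fails.
\newblock In {\em Proc. 55th FOCS}, pages 661--670, 2014.

\bibitem{BringmannKu15}
K.~Bringmann and M.~K\"unnemann.
\newblock Quadratic conditional lower bounds for string problems and
dynamic time warping.
\newblock In {\em Proc. 56th FOCS}, pages 79--97, 2015.

\bibitem{BuchinBMM17}
K.~Buchin, M.~Buchin, W.~Meulemans, and W.~Mulzer.
\newblock Four {S}oviets walk the dog: Improved bounds for computing the
{F}r\'echet distance.
\newblock {\em Discrete Comput. Geom.}, 58(1):180--216, 2017.

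\bibitem{BuchinOS19}
K.~Buchin, T.~Ophelders, and B.~Speckmann.
\newblock {SETH} says: Weak {F}r\'echet distance is faster, but only if
it is continuous and in one dimension.
\newblock In {\em Proc. 30th SODA}, pages 2887--2901, 2019.

\bibitem{ChakrabortyDGKS20}
D.~Chakraborty, D.~Das, E.~Goldenberg, M.~Kouck\'y, and M.~Saks.
\newblock Approximating edit distance within constant factor in truly
sub-quadratic time.
\newblock {\em J. ACM}, 67(6), 2020.

\bibitem{ChanHa26}
T.~M. Chan and I.~M. Hair.
\newblock Shaving two logs for discrete and continuous {F}r\'echet
distance.
\newblock arXiv:2610.16360, 2026.

\bibitem{ChengHZ25}
S.-W. Cheng, H.~Huang, and S.~Zhang.
\newblock Constant approximation of {F}r\'echet distance in strongly
subquadratic time.
\newblock In {\em Proc. 57th STOC}, 2025.

\bibitem{DasKK26}
D.~Das, E.~Kipouridis, and T.~Kociumaka.
\newblock Metric weighted edit distance: $(3+\eps)$-approximation in
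$\Ot_\eps(N^{1.6})$ time.
\newblock arXiv:2609.20796, 2026.

\bibitem{EiterMa94}
T.~Eiter and H.~Mannila.
\newblock Computing discrete {F}r\'echet distance.
\newblock Technical Report CD-TR 94/64, Christian Doppler Laboratory,
1994.

\bibitem{GoldSh18}
O.~Gold and M.~Sharir.
\newblock Dynamic time warping and geometric edit distance: Breaking the
quadratic barrier.
\newblock {\em ACM Transactions on Algorithms}, 14(4), 2018.

\bibitem{GoldenbergRS20}
E.~Goldenberg, A.~Rubinstein, and B.~Saha.
\newblock Does preprocessing help in fast sequence comparisons?
\newblock In {\em Proc. 52nd STOC}, pages 657--670, 2020.

\bibitem{HorstOp26}
T.~van der Horst and T.~Ophelders.
\newblock A strongly-subquadratic $(3+\eps)$-approximation for the
{F}r\'echet distance for paths in metric spaces.
\newblock arXiv:2607.08893, 2026.

\bibitem{HuangWZ26}
H.~Huang, Z.~Wang, and S.~Zhang.
\newblock Constant approximation of {F}r\'echet distance in near-linear
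time.
\newblock arXiv:2611.00240, 2026.

\bibitem{Kuszmaul19}
W.~Kuszmaul.
\newblock Dynamic time warping in strongly subquadratic time: Algorithms
for the low-distance regime and approximate evaluation.
\newblock In {\em Proc. 46th ICALP}, 2019.

\bibitem{LiuWa26}
L.~Liu and J.~Wang.
\newblock $(5+\eps)$-approximation of {F}r\'echet distance in strongly
subquadratic time.
\newblock arXiv:2607.06864, 2026.

\bibitem{MaoRu26}
X.~Mao and A.~Rubinstein.
\newblock Approximation schemes for edit distance and {LCS} in
quasi-strongly subquadratic time.
\newblock arXiv:2603.29702, 2026.

\bibitem{OpenAI26}
OpenAI.
\newblock An almost-linear approximation scheme for edit distance.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{ThorupZw05}
M.~Thorup and U.~Zwick.
\newblock Approximate distance oracles.
\newblock {\em J. ACM}, 52(1):1--24, 2005.

\bibitem{Wang26}
J.~Wang.
\newblock Fine-grained hardness of approximating dynamic time warping.
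\newblock arXiv:2610.09233, 2026.

\end{thebibliography}

\end{document}
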